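\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fs}{{\mathfrak s}}
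\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\p}{\partial}
\newcommand{\wT}{\widehat{T}}
\newcommand{\wZ}{\widehat{Z}}
\newcommand{\wY}{\widehat{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cyc}{\sum_{\rm cyc}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}

\title[Minimal rational curves and reductions of adjoint varieties]{Minimal rational curves and reductions of adjoint varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, up to local equivalence, the cone structures given by varieties of minimal rational tangents (VMRT) whose general fiber is a subadjoint variety. The twisted cubic is included and 1-flatness is not assumed. Apart from three homogeneous structures with torsion in dimension 6, they are exactly the reductions of the adjoint variety by one-dimensional algebraic subgroups satisfying an explicit condition on roots. For each subadjoint variety there are infinitely many, and only one is locally flat. This corrects a flatness theorem of Hwang and Li and settles the four-dimensional case which they left open. We also show that only two manifolds of Picard number 1 have a subadjoint VMRT: the general linear sections of codimension 2 of $\Gr(2,5)$ and $\Gr(2,6)$.
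\end{abstract}

\maketitle

\section{Introduction}\label{s.I}

Manifolds, maps and connections are holomorphic, and the ground field is $\C$. The word `general' refers to the Zariski topology. We write $V^\vee$ for the dual of a vector space $V$ and $\BP V$ for its set of lines. The cone over $Z\subset\BP V$ is $\wZ$, and $\wT_z\subset V$ is its tangent space at a nonzero vector $z$.

\medskip
A {\em $Z$-isotrivial cone structure} on a manifold $M$ is a fiber subbundle of $\BP TM$ with fibers projectively isomorphic to $Z\subset \BP V$. It amounts to a G-structure with group $\Aut(\wZ)$. It is {\em 1-flat} if it is locally preserved by a torsion-free affine connection, {\em locally symmetric} if this connection can be chosen with parallel curvature, and {\em locally flat} if it is constant in suitable local coordinates. Suppose that a family of minimal rational curves on a projective manifold has its variety of minimal rational tangents at a general point isomorphic to $Z \subset \BP V$. Then these varieties form a $Z$-isotrivial cone structure on a Zariski open subset, called a {\em $Z$-isotrivial VMRT structure}. Hwang \cite{Hw10} asked whether such structures are locally flat.

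Let $Z \neq \BP V$ be the highest weight variety of an irreducible representation. By the work of Merkulov and Schwachh\"ofer \cite{MS}, in the form of Theorem 1.2 of \cite{HL}, 1-flatness implies local symmetry for all $Z$ outside two classes. The first class consists of the VMRT's of irreducible Hermitian symmetric spaces, for which Mok \cite{Mk} proved that VMRT structures are locally flat. The second consists of the subadjoint varieties. Theorem 1.5 of Hwang and Li \cite{HL} asserts local flatness for these as well, with the twisted cubic left open. More recently, \v{C}ap and Neusser \cite{CN} and Liu \cite{Li} showed that a cone structure of subadjoint type with a characteristic conic connection is 1-flat, unless $Z$ is the product of a line and a conic. \v{C}ap and Neusser also observed that special symplectic connections give non-flat local structures whose characteristic and cubic torsions vanish, as they do for VMRT structures.

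We determine all $Z$-isotrivial VMRT structures for every subadjoint variety $Z$. The answer differs from the one asserted in \cite{HL}. To state it, let $\fs$ be a simple Lie algebra not of type $A$ or $C$, with adjoint group $G$. The closed $G$-orbit $Y\subset\BP\fs$ is the {\em adjoint variety}. It has an invariant contact distribution $D\subset TY$, and the directions of the lines through $y\in Y$ form a copy $Z_y\subset\BP D_y$ of the {\em subadjoint variety} $Z$ of $\fs$. Type $G_2$ gives the twisted cubic, and type $B_3$ gives the product of a line and a conic.

\begin{definition}\label{d.reduction}
For $0\ne\xi\in\fs$, let $Y_\xi\subset Y$ be the open set where the vector field $\xi$ is transversal to $D$. It is the complement of a hyperplane section. On a local space of integral curves of $\xi$ in $Y_\xi$, the images of the $Z_y$ form a $Z$-isotrivial cone structure $\sC^\xi$, the {\em reduction} of $Y$ by $\xi$.
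\end{definition}

These reductions are due to Cahen and Schwachh\"ofer \cite{CS}. Fix a Cartan subalgebra and simple roots of $\fs$. Let $\theta$ be the highest root, and let $\alpha$ be the unique simple root not orthogonal to $\theta$. If all roots have the same length, we call them long.

\begin{definition}\label{d.admissible}
A nonzero $\xi\in\fs$ is {\em admissible} if, after conjugating $\xi$, there is a dominant element $h$ of the Cartan subalgebra, with integer values on the roots, such that $\alpha(h)>0$ and one of the following holds.
\begin{itemize}
\item[(N)] $\xi$ is nilpotent and belongs to an $\fsl_2$-triple $(\xi,h,\xi^-)$.
\item[(S)] $\xi\in\C h$ and $\gcd\{\beta(h)\mid \beta \mbox{ a long root}\}=1$.
\end{itemize}
\end{definition}

Thus a nilpotent element is admissible exactly when its weighted Dynkin diagram has a nonzero label at $\alpha$. Type $B_3$ requires three more models.

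\begin{definition}\label{d.Lambda}
Let $\Lambda$ be one of the algebras $\C^3$, $\C\times\C[x]/(x^2)$, $\C[x]/(x^3)$. Using the skew form $\det:\Lambda^{\oplus2}\times\Lambda^{\oplus2}\to\Lambda$, define
$$X_\Lambda=\{P\in\Gr(2,\Lambda^{\oplus 2})\mid \det(P,P)\subset\C\cdot1\},$$
a linear section of codimension 2 of $\Gr(2,6)$. Let $\sC^\Lambda$ be the cone structure given by its lines on the open orbit $\SL_2(\Lambda)/\SL_2(\C)$.
\end{definition}

\begin{theorem}\label{t.main}
Let $Z$ be the subadjoint variety of $\fs$.
\begin{itemize}
\item[(1)] At a general point, a $Z$-isotrivial VMRT structure is locally equivalent to $\sC^\xi$ for an admissible $\xi\in\fs$ or, if $\fs$ is of type $B_3$, to one of the three structures $\sC^\Lambda$.
\item[(2)] Conversely, each of these structures is, at a general point, locally equivalent to a VMRT structure on a projective manifold.
\item[(3)] The structures $\sC^\xi$ and $\sC^{\xi'}$ have equivalent germs if and only if an automorphism of $\fs$ sends $\C\xi$ to $\C\xi'$. Every $\sC^\xi$ is 1-flat, and it is locally flat if and only if $[\xi]\in Y$. The three structures $\sC^\Lambda$ are pairwise inequivalent and are not 1-flat.
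\end{itemize}
\end{theorem}

For the twisted cubic, for example, there are three structures of type (N). There is one structure of type (S) for each pair of integers $p\ge1$, $q\ge0$ with $\gcd(p,3q)=1$, where $p$ and $q$ are the values of $h$ on the long and the short simple root. Together with \cite{MS} and \cite{Mk}, the theorem gives the following in all dimensions.

\begin{corollary}\label{c.main}
Let $Z$ be the highest weight variety of an irreducible representation. A 1-flat $Z$-isotrivial VMRT structure is locally symmetric or locally equivalent to $\sC^\xi$ for an admissible $\xi$. For each subadjoint variety, infinitely many of the latter are not locally homogeneous.
\end{corollary}

In Picard number 1 the classification becomes biregular.

\begin{theorem}\label{t.Picard}
A projective manifold of Picard number 1 has a family of minimal rational curves whose VMRT at a general point is a subadjoint variety if and only if it is isomorphic to the general linear section of codimension 2 of $\Gr(2,5)$ or of $\Gr(2,6)$.
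\end{theorem}

It follows that Theorem 1.5 and Corollary 1.7 of \cite{HL} do not hold as stated. For the former there is a quick independent check. The VMRT of the general codimension 2 section of $\Gr(2,6)$ is the product of a line and a conic. Its automorphism group has dimension 9 by \cite{PV}, whereas local flatness would force dimension at least 13 by \cite{HM01}. There is a gap in the proof of Theorem 7.9 of \cite{HL}. The group $\exp(\C v_0)$ is applied there to representatives chosen by the splitting in Lemma 6.8 of that paper, which is only known to be $L_0$-equivariant. The resulting transformation rule is therefore justified only modulo coboundaries. We make no use of those arguments.

The proof of Theorem \ref{t.main} has a local part and a global part. Locally, we follow \cite{HL24} and realize the minimal rational curves as geodesics of an affine connection. Outside types $G_2$ and $B_3$, this leads to the reductions $\sC^\xi$, as is known from \cite{CN} and \cite{CS}. In the two remaining types we need the fact that the geodesics close up to rational curves. In type $G_2$ this forces the trace of the curvature to vanish, and in type $B_3$ it forces the torsion to be parallel.

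Globally, we extend the local quotient map to a rational map from $Y$ which is smooth along all lines through a general point. The quotient of $Y$ by $\exp(\C\xi)$ must then be algebraic, separated and free of orbifold points along these lines. We show that these three requirements amount to Definition \ref{d.admissible}. When they hold, geometric invariant theory supplies the projective manifold.

Section \ref{s.torsion} treats the linear algebra of torsion tensors and Section \ref{s.models} describes the models. The local classification occupies Sections \ref{s.connection} and \ref{s.B3}. Section \ref{s.extension} proves the extension result. Theorem \ref{t.main} is proved in Section \ref{s.quotient} and Theorem \ref{t.Picard} in Section \ref{s.Picard}.

\section{Subadjoint varieties and their torsion tensors}\label{s.torsion}

We collect some standard facts; see Section 2 of \cite{HL} and Section 2 of \cite{CS}.

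\begin{notation}\label{n.sub}
The root $\alpha$ is long, and its coefficient defines the contact gradation $\fs=\fs_{-2}\oplus\cdots\oplus\fs_2$. Denote root vectors by $e_\beta$. Put $V=\fs_1$ and $\fl=[\fs_0,\fs_0]$, and let $\sigma$ be the symplectic form on $V$ given by the bracket. The subadjoint variety $Z\subset\BP V$ is the orbit of $[e_\alpha]$. Put $m=\dim Z$, so that $\dim V=2m+2$.
\begin{itemize}
\item[(1)] The cone $\wZ$ is Lagrangian and the second fundamental form of $Z$ has no kernel. The Lie algebra of $\Aut(\wZ)$ is $\fg=\C\,{\rm Id}\oplus\fl$. The Hamiltonian field of a quadric vanishing on $Z$ is tangent to $\wZ$. Hence these quadrics are the $q_r(v)=\sigma(rv,v)$ with $r\in\fl$.
\item[(2)] The bundle $TZ$ is a sum of irreducible homogeneous bundles, one for each simple ideal of $\fl$. By the Borel--Weil theorem, $H^0(Z,\sO(1))=V^\vee$ and the natural map $\Hom(V,\fl)\to H^0(Z,TZ(1))$ is surjective.
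\item[(3)] There is an equivariant symmetric product $\circ:V\times V\to\fl$ such that $(r,x\circ y)=\sigma(rx,y)$ for an invariant scalar product on $\fl$, and
\begin{equation}\label{e.circ}
(x\circ y)w-(x\circ w)y=2\sigma(y,w)x-\sigma(x,y)w+\sigma(x,w)y.
\end{equation}
For $z\in\wZ$ it follows that $z\circ\wT_z=0$ and $(z\circ y)z=3\sigma(y,z)z$.
\item[(4)] The elements of $\Hom(\wedge^2V,\fl)$ satisfying $\cyc R(x,y)w=0$ are
$$R_r(x,y)=2\sigma(x,y)r+x\circ ry-y\circ rx,\qquad r\in\fl .$$
Since $z$, $rz$ and $w\in\wT_z$ lie in a Lagrangian subspace, (3) gives
\begin{equation}\label{e.Rr}
R_r(z,w)z=0\quad\mbox{for } z\in\wZ,\ w\in\wT_z.
\end{equation}
\end{itemize}
\end{notation}

\begin{notation}\label{n.B3}
In type $B_3$ we have $V=A\otimes B$. Here $A$ is 2-dimensional with an area form $\eps$, and $B$ is 3-dimensional with a scalar product $\langle\,,\rangle$ and its cross product. Then $\sigma=\eps\otimes\langle\,,\rangle$ and $\Aut(\wZ)={\rm GL}(A)\times{\rm SO}(B)$. The cone $\wZ$ consists of the $a\otimes u$ with $\langle u,u\rangle=0$, and $\wT_{a\otimes u}=A\otimes u+a\otimes u^\perp$.

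Let $c:\Sym^2A\to A$ be trace-free, meaning that $c_a=c(a,\cdot)$ has trace zero for all $a$. Equivalently, $\eps(c(a,b),e)$ is symmetric in $a,b,e$, so such maps correspond to binary cubic forms. Put
$$T_c(a\otimes u,b\otimes v)=c(a,b)\otimes(u\times v).$$
In all other types, $T_c$ stands for $0$.
\end{notation}

Let $\Xi\subset\Hom(\wedge^2V,V)$ be the space of all $T$ with $T(z,\wT_z)\subset\wT_z$ for every nonzero $z\in\wZ$. It contains $T_c$, because $u\times u^\perp=\C u$ for a null vector $u$. For $k\in\Hom(V,\fg)$, put $\p k(x,y)=k(x)y-k(y)x$.

\begin{lemma}\label{l.3form}
A 3-form on $V$ which vanishes on $z\wedge\wT_z\wedge\wT_z$ for all $z$ is of the form $\psi\wedge\sigma+\sigma(T_c(\cdot,\cdot),\cdot)$ with $\psi\in V^\vee$.
\end{lemma}

\begin{proof}
In type $G_2$ every 3-form is divisible by $\sigma$. Otherwise $\dim V\ge6$, and the kernel $\wedge^3_0V$ of the contraction with $\sigma$ is the third homology of the Heisenberg algebra $\fs_1\oplus\fs_2$. By Kostant's theorem \cite{Ko}, it is generated as an $\fl$-module by the vectors $e_{\beta_1}\wedge e_{\beta_2}\wedge e_{\beta_3}$, where $\{\beta_1,\beta_2,\beta_3\}$ consists of roots of $\fs_1\oplus\fs_2$ and is the inversion set of a Weyl group element. Such a set is $\{\alpha,\alpha+\beta,s_\alpha s_\beta\gamma\}$ for simple roots $\beta\neq\gamma$ with $\beta$ adjacent to $\alpha$. There are three possibilities for its last element:
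\begin{itemize}
\item $\alpha+\gamma$, with $\gamma$ adjacent to $\alpha$;
\item $\alpha+\beta+\gamma$, with $\gamma\ne\alpha$ adjacent to $\beta$;
\item $\alpha+2\beta$, with $\gamma=\alpha$ and $\beta$ short, which occurs only in type $B_3$.
\end{itemize}
In the first two cases $e_{\beta_2}$ and $e_{\beta_3}$ lie in $\fl\cdot e_\alpha=\wT_{e_\alpha}$. In the last case the module generated is $\Sym^3A\otimes\wedge^3B$. So after subtracting a suitable $\sigma(T_c(\cdot,\cdot),\cdot)$, the form vanishes on $\wedge^3_0V$ and is divisible by $\sigma$.
\end{proof}

Outside type $B_3$, the next proposition is due to \cite{CN} and \cite{Li}. We give a uniform proof.

\begin{proposition}\label{p.Xi}
Every $T\in\Xi$ can be written as $\p k+T_c$, where $k\in\Hom(V,\fg)$ satisfies $k(z)z\in\C z$ for all $z\in\wZ$.
\end{proposition}

\begin{proof}
Put $\tau(x,y,w)=\sigma(T(x,y),w)$ and define a 1-form $\eta$ on $V$ by $\eta_v(w)=\tau(v,w,v)$. The hypothesis says that $\tau(z,w,w')=0$ for $w,w'\in\wT_z$. Hence $\eta$ pulls back to zero on $\wZ$, and
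$$0=(d\eta)_z(w,w')=2\tau(w,w',z).$$
Thus Lemma \ref{l.3form} applies to the alternation of $\tau$. The tensor $\p(\psi\otimes{\rm Id})$ lies in $\Xi$, and its alternation is a nonzero multiple of $\psi\wedge\sigma$. Subtracting such a tensor and some $T_c$, we may assume that the alternation of $\tau$ is zero.

Write $\eta_v=\sigma(\zeta(v),\cdot)$. The quadratic vector field $\zeta$ is tangent to $\wZ$. By Notation \ref{n.sub} (2), we have $\zeta(z)=k_1(z)z+\psi_1(z)z$ on $\wZ$ for some $k_1\in\Hom(V,\fl)$ and $\psi_1\in V^\vee$. By Notation \ref{n.sub} (3), the second term can be absorbed into the first. Since $(dq_r)_v=2\sigma(rv,\cdot)$, Notation \ref{n.sub} (1) shows that $\eta$ is a sum of forms $\psi\,dq_r$ and $q_r\,d\psi$ with $\psi\in V^\vee$ and $r\in\fl$. Modulo exact forms, only the latter are needed.

The tensor $\p(\psi\otimes r)$ has zero alternation, and its 1-form is
$$\tfrac12\psi\,dq_r-q_r\,d\psi=\tfrac12d(\psi q_r)-\tfrac32q_r\,d\psi.$$
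Subtracting such tensors, we can make $\eta$ exact. As $\eta_v(v)=0$, Euler's formula gives $\eta=0$. Then $\tau$ is alternating, hence zero.

This proves $T=\p k+T_c$. Now $\p k\in\Xi$ and $k(w)z\in\wT_z$, so $k(z)$ preserves $\wT_z$. This means that $k(z)z$ lies in the kernel of the second fundamental form, so $k(z)z\in\C z$.
\end{proof}

\section{The model cone structures}\label{s.models}

The following is Theorems A and B of \cite{CS}, whose proofs identify the underlying G-structures as well as the connections. See also Theorem 7 of \cite{CSa}.

\begin{theorem}\label{t.CS}
A $Z$-isotrivial cone structure is locally equivalent to some $\sC^\xi$ if and only if it is locally preserved by a torsion-free connection with curvature in $\fl$.
\end{theorem}

\begin{proposition}\label{p.equiv}
Every local equivalence between $\sC^\xi$ and $\sC^{\xi'}$ is induced by an automorphism of $\fs$ sending $\C\xi$ to $\C\xi'$. The structure $\sC^\xi$ is locally flat if and only if $[\xi]\in Y$.
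\end{proposition}

\begin{proof}
Let $\vartheta_\xi$ be the contact form on $Y_\xi$ with $\vartheta_\xi(\xi)=1$. Its differential descends to a symplectic form $\sigma_\xi$ on the local quotient, and the cone determines $\sigma_\xi$ up to a function. So an equivalence pulls $\sigma_{\xi'}$ back to a multiple of $\sigma_\xi$. The factor is constant, since both forms are closed and the dimension is at least 4. Rescale $\xi'$ to make it 1.

By the Poincar\'e lemma, the equivalence lifts to a local biholomorphism of $Y$ matching $\vartheta_\xi$ with $\vartheta_{\xi'}$. The lift matches the Reeb fields $\xi$ and $\xi'$, and it preserves the varieties $Z_y$. By the Cartan--Fubini theorem \cite{HM01}, a local biholomorphism of $Y$ preserving the $Z_y$ extends to an automorphism of $Y$. This automorphism acts on $H^0(Y,TY)=\fs$ as required.

If $[\xi]\in Y$, then $Y_\xi$ is the Heisenberg group with its left-invariant cones, and $\xi$ generates the center. The quotient is $V$ with a constant cone. The last assertion now follows from the first.
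\end{proof}

For $\Lambda$ as in Definition \ref{d.Lambda}, write $\Lambda=\C\oplus A$, where $A$ consists of the elements of trace zero. Identify $B$ with $\fsl_2$ so that the cross product is the bracket.

\begin{proposition}\label{p.XLambda}
Let $P_0=\C^{\oplus2}\in X_\Lambda$.
\begin{itemize}
\item[(1)] $X_\Lambda$ is a normal, locally factorial sixfold with Picard group $\Z$ and ample anticanonical bundle. It is smooth exactly when $\Lambda=\C^3$. Its smooth locus is simply connected and contains all lines through $P_0$.
\item[(2)] $\sC^\Lambda$ is a VMRT structure of subadjoint type $B_3$.
\item[(3)] $\sC^\Lambda$ is preserved by a connection with parallel torsion $T_c$ and parallel curvature
$$R^c(a\otimes u,b\otimes v)(e\otimes w)=-\tr(c_ac_b)\,e\otimes((u\times v)\times w).$$
The three algebras give the three ${\rm GL}(A)$-orbits of nonzero $c$.
\item[(4)] The three structures $\sC^\Lambda$ are pairwise inequivalent and not 1-flat.
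\end{itemize}
\end{proposition}

\begin{proof}
The linear section fails to be transversal at $P$ exactly when $P$ lies in the kernel of $\psi\circ\det$ for a nonzero $\psi\in(\Lambda/\C)^\vee$. This kernel is $I^{\oplus2}$, where $I$ is the largest ideal in $\Ker\psi$, and $\dim I\le1$. So the singular points are the $I^{\oplus2}$ for ideals $I$ with $\dim I=1$ and $I^2=0$. There are finitely many, and none exactly when $\Lambda$ is reduced. None is on a line through $P_0$, because $P_0\cap I^{\oplus2}=0$. Thus $X_\Lambda$ is a complete intersection in $\Gr(2,6)$ with isolated singularities and anticanonical bundle $\sO(4)$. Grothendieck's theorems (\cite{Gr}, XI and XII) give local factoriality and the Picard group. The orbit $\SL_2(\Lambda)/\SL_2(\C)$ of $P_0$ is open and simply connected. This proves (1).

We have $T_{P_0}X_\Lambda=A\otimes\fsl_2\subset\Hom(\C^2,A\otimes\C^2)$. Its elements of rank one are the $a\otimes u$ with $u$ nilpotent, so the lines through $P_0$ are parametrized by $Z$. Take a resolution of $X_\Lambda$ which is an isomorphism over the smooth locus. On it, the curves of degree 1 through a point of the open orbit are these lines. They form a projective family, which proves (2).

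For $a,b\in A$, write $ab=q(a,b)\cdot 1-c(a,b)$. Then $c$ is trace-free. Taking the trace of multiplication by $ab$ gives $3q(a,b)=2q(a,b)+\tr(c_ac_b)$. The canonical connection (\cite{KN}, Chapter X) of the reductive decomposition $\fsl_2(\Lambda)=\fsl_2\oplus(A\otimes\fsl_2)$ therefore has torsion $T_c$ and curvature $R^c$. The cubic $\eps(c(a,a),a)$ vanishes exactly when $a$ does not generate $\Lambda$. It has 3, 2 and 1 distinct roots for the three algebras respectively, which proves (3).

The module $\Sym^3A$ of $\SL(A)\times{\rm SO}(B)$ does not occur in $\Hom(V,\fg)$. Hence $c$ does not depend on the choice of a compatible connection, and (4) follows.
\end{proof}

\section{Affine connections associated with minimal rational curves}\label{s.connection}

\begin{setup}\label{setup}
Let $X$ be a projective manifold and $\sK$ a family of minimal rational curves. That is, $\sK$ is a component of the normalized space of rational curves, with universal family $\rho:\sU\to\sK$, $\mu:\sU\to X$, such that $\mu^{-1}(x)$ is nonempty and projective for general $x$. Assume that the VMRT at a general point is the subadjoint variety $Z$. We use the following standard facts (\cite{HM04}; see also Setup 8.2 of \cite{HL}).
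\begin{itemize}
\item[(1)] Over a Zariski open set $X^o$, the tangent map identifies $\mu^{-1}(X^o)$ with a $Z$-isotrivial cone structure $\sC\subset\BP TX^o$.
\item[(2)] Each member $\kappa$ of $\sK^o=\rho(\sC)$ is immersed, with normal bundle $N=N^+\oplus\sO^{m+1}$ where $N^+=\sO(1)^m$. We have $T_\kappa\sK^o=H^0(N)$. At $[z]\in\sC$, the fiber of $N^+$ is $\wT_z/\C z$.
\item[(3)] The map $\mu$ is a submersion on $\sU^o=\rho^{-1}(\sK^o)$. Put $\sV=\Ker d\mu$ and $\sF=\Ker d\rho$. At a point $t$ of $\rho^{-1}(\kappa)$ we have $d\rho(\sV_t)=H^0(N\otimes\fm_t)$. This embeds $\sU^o$ as a closed submanifold of the Grassmann bundle $\Gr(m,T\sK^o)$.
\item[(4)] Let $\sD\subset T\sK^o$ be the distribution with fibers $H^0(N^+)$. Its inverse image $\sT^1\subset T\sC$ has fiber $d\mu^{-1}(\wT_z)$ at $[z]$. The bracket $\sV\otimes\sT^1\to T\sC/\sT^1$ is given by the second fundamental form of $Z$.
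\end{itemize}
\end{setup}

The first two steps of the next proof follow \cite{HL24}.

\begin{proposition}\label{p.connection}
Near each point of $X^o$ there is a connection $\nabla$ preserving $\sC$, with torsion of the form $T_c$, for which the members of $\sK$ are unparametrized geodesics.
\end{proposition}

\begin{proof}
The geodesics of any connection preserving $\sC$ define a line field on $\sC$. On each fiber it differs from $\sF$ by a section of $TZ(1)$. By Notation \ref{n.sub} (2), we can change the connection so that the two line fields agree.

A section of $N^+$ along a member $\gamma$ is represented by the variation field $J$ of a family $\gamma_s(t)$ of affinely parametrized members. If $T$ is the torsion, then
\begin{equation}\label{e.var}
\nabla_tJ=\nabla_s\gamma'+T(\gamma',J).
\end{equation}
The field $J$ lies in the parallel subbundle $\wT_{\gamma'}$. So does $\nabla_s\gamma'$, because $\gamma_s'$ stays in the cone. Since $N^+$ is globally generated, $T$ takes values in $\Xi$. Write $T=\p k+T_c$ as in Proposition \ref{p.Xi}, with $k$ holomorphic, and subtract $k$ from the connection. As $k(z)z\in\C z$, the unparametrized geodesics tangent to $\sC$ do not change.
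\end{proof}

In the case of the twisted cubic we use the fourth order equations of Bryant \cite{Br}. Their relation to rational curves is studied in \cite{HL21}.

\begin{proposition}\label{p.torsionfree}
If $\nabla$ is torsion-free, then its curvature lies in $\fl$. Hence $\sC$ is locally equivalent to some $\sC^\xi$.
\end{proposition}

\begin{proof}
Choose a local 2-form $\sigma$ in the conformal class determined by $\sC$. Then $\nabla\sigma=\nu\otimes\sigma$ for a 1-form $\nu$, and we must show that $d\nu=0$. We have $d\sigma=\nu\wedge\sigma$, so $d\nu\wedge\sigma=0$. This suffices if $\dim X\ge6$.

Let $Z$ be the twisted cubic. The lines $\wedge^2\wT_z$ span the kernel of $\sigma$ in $\wedge^2V$, which is irreducible. So it is enough to show that $d\nu$ vanishes on every $\wT_z$. Indeed, $d\nu$ is then a multiple of $\sigma$, and $d\nu\wedge\sigma=0$ makes it zero.

Let $\sT^2\subset T\sC$ be the inverse image of the osculating hyperplane $z^\perp$. Then $\sT^1+[\sV,\sT^1]=\sT^2$ and $\sT^2+[\sV,\sT^2]=T\sC$. Therefore $\sD$ is an Engel distribution, and at no point of $\sC$ is $d\rho(\sV)$ the Cauchy characteristic of $\sD+[\sD,\sD]$. Choose Engel coordinates $(x,y_0,y_1,y_2)$ on $\sK^o$, so that $\sD$ is defined by $dy_0=y_1dx$ and $dy_1=y_2dx$. Write $\p_i=\p/\p y_i$. The Cauchy characteristic is spanned by $\p_2$.

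By Setup \ref{setup} (3), we have $\sU^o=\BP\sD$, with fiber coordinate $y_3=dy_2/dx$. Where $y_3$ is finite, $\sV$ is spanned by
$$\delta=\p_x+y_1\p_0+y_2\p_1+y_3\p_2+F\p_3$$
for a function $F$ which is entire in $y_3$. The divisor $y_3=\infty$ is disjoint from $\sC$, so $\mu$ maps it into $X\setminus X^o$. Thus $\sV$ is tangent to it. With $p=1/y_3$, the bundle $\sV$ is spanned near this divisor by $p\delta$, whose $\p/\p p$-component is $-p^3F$. This must vanish at $p=0$. Hence $F$ is a polynomial of degree at most 2 in $y_3$.

Put $\omega_i=dy_i-y_{i+1}dx$ for $i\le2$ and $\omega_3=dy_3-Fdx$. On $\sC$, the spaces $z^\perp\supset\wT_z\supset\C z$ are cut out successively by $\omega_0,\omega_1,\omega_2$. Hence $\mu^*\sigma=g\sigma_0$, where $g$ has no zeros and
$$\sigma_0=\omega_0\wedge\omega_3+E\,\omega_1\wedge\omega_2+P\,\omega_0\wedge\omega_2+Q\,\omega_0\wedge\omega_1 .$$
The Lie derivative along $\delta$ sends $\omega_i$ to $\omega_{i+1}$ for $i\le 2$, sends $\omega_3$ to $\sum(\p_iF)\omega_i$, and sends $\sigma_0$ to a multiple of itself. The coefficient of $\omega_1\wedge\omega_3$ gives $E=-1$. Those of $\omega_0\wedge\omega_3$ and $\omega_1\wedge\omega_2$ then give $P=-\frac12\p_3F$.

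We have $d\sigma_0=\nu_0\wedge\sigma_0$ with $\nu_0=\mu^*\nu-d\log g$. Evaluating this on $(\p_1,\p_2,\p_3)$ and on $(\p_0,\p_2,\p_3)$ gives $\nu_0(\p_3)=0$ and $\nu_0(\p_2)=-\p_3P$. Therefore
$$\mu^*d\nu(\p_2,\p_3)=-\tfrac12\p_3^3F=0.$$
Since $d\mu(\p_2)$ and $d\mu(\p_3)$ span $\wT_z$, we conclude that $d\nu=0$. Now apply Theorem \ref{t.CS}.
\end{proof}

\section{The product of a line and a conic}\label{s.B3}

In this section $\fs$ is of type $B_3$. We work with the connection of Proposition \ref{p.connection} on a connected open set where $c$ has no zeros, and we prove the following.

\begin{theorem}\label{t.B3}
On such an open set, $\sC$ is locally equivalent to one of the structures $\sC^\Lambda$.
\end{theorem}

We first solve the Bianchi identity. Let $n_1,n_2,n_3$ be an oriented orthonormal basis of $B$ and write
$$(\nabla_{a\otimes u}c)(b,e)=\sum_i\langle n_i,u\rangle\, C_i(a;b,e).$$
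As $\dim A=2$, there is a unique bilinear form $o_i$ with
$$C_i(a;b,e)-C_i(b;a,e)=o_i(b,e)a-o_i(a,e)b.$$
Taking the trace in $e$ shows that $o_i$ is symmetric. Hence
\begin{equation}\label{e.phi}
\phi_i(a,b,e)=C_i(a;b,e)+o_i(a,b)e+o_i(a,e)b
\end{equation}
is symmetric in $a,b,e$, and $\tr\phi_i(a,b,\cdot)=3o_i(a,b)$. In particular, $\phi_i$ determines $C_i$. For $a,b\in A$, define $a\cdot b\in\fsl(A)$ by $(a\cdot b)e=\eps(a,e)b+\eps(b,e)a$.

\begin{lemma}\label{l.curv}
The curvature of $\nabla$ is $R=R^c+\sum_iR^i+R_r$, where $r=r_A+r_B\in\fsl(A)\oplus\fso(B)$ and
\begin{align*}
R^i(a\otimes u,b\otimes v)(e\otimes w)={}&\langle n_i,u\times v\rangle\,\phi_i(a,b,e)\otimes w\\
&+o_i(a,b)\,e\otimes\big((n_i\times(u\times v))\times w\big).
\end{align*}
The $\fgl(A)$-component of $R_r(a\otimes u,b\otimes v)$ is
\begin{equation}\label{e.glA}
4\eps(a,b)\langle u,v\rangle\, r_A+2\langle u,r_Bv\rangle\,a\cdot b.
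\end{equation}
\end{lemma}

\begin{proof}
The first Bianchi identity is
$$\cyc R(x,y)x'=\cyc T_c(T_c(x,y),x')+\cyc(\nabla_{x'}T_c)(x,y).$$
By Proposition \ref{p.XLambda} (3), the tensor $R^c$ accounts for the first sum on the right. Put $d=\det(u,v,w)$ and recall that
$$\cyc\langle n,u\times v\rangle w=d\,n=\cyc\langle n,w\rangle\, u\times v,$$
$$(n\times(u\times v))\times w=\langle n,w\rangle\, u\times v-d\,n.$$
By these identities and (\ref{e.phi}), both the cyclic sum of $R^i$ and the cyclic sum of $C_i(e;a,b)\otimes\langle n_i,w\rangle\,u\times v$ are equal to
$$\Big(\phi_i(a,b,e)-\cyc o_i(a,b)e\Big)\otimes d\,n_i+\cyc o_i(a,b)e\otimes\langle n_i,w\rangle\,u\times v.$$
So $R-R^c-\sum R^i$ is $\fg$-valued with zero cyclic sum. Pairing with $\sigma$ and alternating shows that its scalar part $\omega$ satisfies $\omega\wedge\sigma=0$, hence $\omega=0$. By Notation \ref{n.sub} (4), it equals some $R_r$.

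By equivariance, the two components of $(a\otimes u)\circ(b\otimes v)$ are constant multiples of $\langle u,v\rangle\,a\cdot b$ and $\eps(a,b)\,u\times v$. Applying (\ref{e.circ}) to three vectors in $A\otimes n_1$ shows that the first constant is 1. Formula (\ref{e.glA}) follows, since $a\cdot r_Ab-b\cdot r_Aa=2\eps(a,b)r_A$.
\end{proof}

The first half of the next proof is a concrete form of the vanishing of the cubic torsion of \cite{HN}.

\begin{lemma}\label{l.parallel}
We have $\nabla c=0$.
\end{lemma}

\begin{proof}
Let $\gamma(t)$ be an affinely parametrized member of $\sK$. Along it, choose a parallel basis $a,b$ of $A$ and parallel vectors $u,w$ of $B$ with $\gamma'=a\otimes u$, $w\in u^\perp$ and $u\times w=u$. Write $c(a,a)\equiv\chi(t)b$ modulo $a$. A section of $N^+$ is represented by a variation field
$$J\equiv g_1\,a\otimes w+g_2\,b\otimes u\pmod{\gamma'}.$$
Differentiating (\ref{e.var}) gives $\nabla_t^2J=R(\gamma',J)\gamma'+\nabla_t(T_c(\gamma',J))$. In the curvature term, $R^c$ contributes nothing, and neither does $R_r$ by (\ref{e.Rr}). Modulo $\gamma'$, the sum of the $R^i$ contributes $\chi'g_1\,b\otimes u$. Thus
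\begin{equation}\label{e.Jacobi}
g_1''=0,\qquad g_2''=\chi g_1'+2\chi'g_1.
\end{equation}
Since $h^0(N^+)=4$, the solutions of (\ref{e.Jacobi}) are exactly the sections of $N^+=\sO(1)^2$.

The solutions $(0,1)$ and $(0,t)$ generate a subsheaf of rank one, which must be $\sO(1)$. So $t=l_1/l_0$ for two linear forms on $\BP^1$. The sections divisible by $l_0$ remain sections after multiplication by $t$, and they generate $N^+$ generically. Hence there is a solution $(g_1,g_2)$ with $g_1\not\equiv0$ such that $(tg_1,tg_2)$ is a solution too. Then $g_1$ is constant, say $g_1=1$, and (\ref{e.Jacobi}) gives $g_2''=2\chi'$ and $2g_2'=\chi$. It follows that $\chi'=0$. As null vectors span $B$, we obtain
\begin{equation}\label{e.top}
\eps\big((\nabla_{a\otimes u}c)(a,a),a\big)=0\quad\mbox{for all }a\in A,\ u\in B.
\end{equation}
Thus $\phi_i(a,a,a)\in\C a$, and $\phi_i(a,b,e)=\cyc k_i(a,b)e$ for symmetric bilinear forms $k_i$.

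Now take arbitrary $a\in A$ and $u,v\in B$. Put $x=a\otimes u$, $y=a\otimes v$ and $k=\sum_i\langle n_i,u\times v\rangle k_i(a,a)$. Apply the functional $\Pi(c')=\eps(c'(a,a),a)$ to the Ricci identity
$$R(x,y)\cdot c=\nabla^2_{x,y}c-\nabla^2_{y,x}c+\nabla_{T_c(x,y)}c.$$
By Lemma \ref{l.curv}, the $\fgl(A)$-component of $R(x,y)$ acts by $3k$ on $\C a$ and by $k$ on $A/\C a$. So the left side gives $-5k\,\Pi(c)$. The second derivatives give zero, because (\ref{e.top}) says that $\nabla c$ lies in a parallel subbundle. Since $C_i(b;a,a)\equiv k_i(a,a)b$ modulo $a$, the last term gives $k\,\Pi(c)$. Hence $k\,\Pi(c)=0$. As $\Pi(c)\ne0$ for general $a$, all $k_i$ vanish, and so does $\nabla c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.B3}]
By the two lemmata, $R=R^c+R_r$ and the endomorphism (\ref{e.glA}) annihilates $c$. Take $u\perp v$. Since $\fsl(A)$ does not annihilate $c$, we get $r_B=0$.

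Consider the $\fgl(A)$-component of the second Bianchi identity
$$\cyc(\nabla_{x_1}R)(x_2,x_3)+\cyc R(T_c(x_1,x_2),x_3)=0$$
for $x_i=a\otimes n_i$. The $\fgl(A)$-component of $R$ lies in the parallel subbundle of tensors of the form $\eps(a,b)\langle u,v\rangle r'$. So the first sum contributes zero. The second contributes $12\,\eps(c(a,a),a)\,r_A$. Hence $r_A=0$.

Thus $\nabla$ has parallel torsion $T_c$ and parallel curvature $R^c$. By Proposition \ref{p.XLambda} (3), there is a linear isomorphism from a tangent space of $X$ to some $T_{P_0}X_\Lambda$ matching the cones, torsions and curvatures. It extends to a local affine isomorphism (\cite{KN}, Chapter VI, Theorem 7.4). This preserves the cone structures, because they are parallel.
\end{proof}

\section{Extension along lines}\label{s.extension}

By Proposition \ref{p.torsionfree} and Theorem \ref{t.B3}, we are always in the following situation.

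\begin{setup}\label{setupf}
In Setup \ref{setup}, let $f:U\to X^o$ be a submersion from a connected open subset $U$ of a variety $S$, of one of two kinds.
\begin{itemize}
\item[(a)] $S=Y$, $U\subset Y_\xi$, and $\Ker df$ is spanned by $\xi$.
\item[(b)] $S$ is the smooth locus of $X_\Lambda$, and $U$ lies in the open orbit.
\end{itemize}
In both cases, $df$ sends the variety $Z_y$ of directions of lines through $y \in U$ isomorphically to $\sC_{f(y)}$. Denote by $\Loc(y)\subset S$ the union of these lines.
\end{setup}

\begin{theorem}\label{t.extension}
The map $f$ extends to a dominant rational map $S\dashrightarrow X$. For general $y\in S$, it is a smooth morphism near $\Loc(y)$, and its restriction to each line through $y$ is the normalization of a member of $\sK$.
\end{theorem}

This is a version of the Cartan--Fubini theorem of Hwang and Mok \cite{HM01} for submersions, and the next two lemmata adapt their ideas.

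\begin{lemma}\label{l.along}
Let $\ell$ be a line through $y\in U$. The germ of $f$ at $y$ extends to a submersion from a neighborhood of $\ell$ to $X$. It restricts to normalizations of members of $\sK$ on the lines near $\ell$, and these members fill an open subset of $\sK$.
\end{lemma}

\begin{proof}
Let $\sL$ be the space of lines of $Y$, or of lines of $X_\Lambda$ meeting the open orbit. Let $\sW\to\sL$ be the universal family and $e:\sW\to S$ the evaluation. The lines have normal bundle $\sO(1)^m\oplus\sO^j$ for some $j$, and the analogues of Setup \ref{setup} (3) and (4) hold for them. The differential of $f$ gives a submersion $\tilde f:e^{-1}(U)\to\sC$.

The second fundamental form has no kernel. So by Setup \ref{setup} (4), the Cauchy characteristic of $\sT^1$ lies in $\sV\oplus\sF$ and meets $\sV$ trivially. It is therefore $\sF$. The inverse image of $\sT^1$ under $\tilde f$ is spanned by the analogous distribution on $\sW$ and, in case (a), by the lift of $\xi$. Both descend to $\sL$. Hence the fibers of $\sW\to\sL$ are Cauchy characteristics of this inverse image, and $\tilde f$ sends them to leaves of $\sF$. Thus the germ of $\tilde f$ at $(y,\ell)$ descends to a submersion $\varphi:\sL'\to\sK^o$ on a small connected neighborhood $\sL'$ of $\ell$.

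For $(y',\ell')$ near $(y,\ell)$, the map $d\varphi$ sends $H^0(N_{\ell'}\otimes\fm_{y'})$ isomorphically to $H^0(N\otimes\fm_{\tilde f(y',\ell')})$. On either curve, the subspaces of two distinct points span the $2m$-dimensional space of sections of the positive part. So $d\varphi$ is injective on $H^0(N_{\ell'}^+)$. It therefore defines a holomorphic map
$$\Phi:\sW|_{\sL'}\to\Gr(m,T\sK^o),\qquad (y',\ell')\mapsto d\varphi\big(H^0(N_{\ell'}\otimes\fm_{y'})\big),$$
which is injective on each fiber $\BP^1$. It agrees with $\tilde f$ near $(y,\ell)$, so its image lies in $\sU^o$. Hence $\Phi$ is a fiberwise isomorphism over $\varphi$, and $\mu\circ\Phi$ is a submersion. Its differential kills $\Ker de$ near $(y,\ell)$, hence everywhere. As $e$ is a submersion which embeds the fiber over $\ell$, the map $\mu\circ\Phi$ descends to a neighborhood of $\ell$.
\end{proof}

\begin{lemma}\label{l.monodromy}
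Let $M$ be a simply connected smooth quasi-projective variety. Let $\sW\to\sL$ be a $\BP^1$-bundle over an irreducible smooth variety, and let $e:\sW\to M$ be a smooth morphism with irreducible general fiber. Assume that every prime divisor of $M$ meets the general curve of this family. Let $\Gamma\dashrightarrow M$ be dominant and generically finite, with $\Gamma$ irreducible. If the maps $\BP^1\to M$ in a nonempty Euclidean open subset of $\sL$ lift rationally to $\Gamma$, then $\Gamma\dashrightarrow M$ is birational.
\end{lemma}

\begin{proof}
We may replace $\Gamma$ by a finite unramified cover of $M\setminus\Delta$ for a reduced divisor $\Delta$. After shrinking $\sL$, the reduced divisor $e^{-1}(\Delta)$ is finite and unramified over $\sL$. Its complement is then a topological bundle of punctured spheres. The pullback of $\Gamma$ to this complement is connected, because the general fiber of $e$ is irreducible. The points of the pullback which lie on a section over their punctured sphere form an open and closed set. This set is nonempty by assumption, so the cover is trivial over every punctured sphere. The spheres meet each component of $\Delta$ transversally, so all local monodromies around $\Delta$ are trivial. The corresponding loops normally generate $\pi_1(M\setminus\Delta)$, and the cover has degree 1.
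\end{proof}

\begin{proof}[Proof of Theorem \ref{t.extension}]
Extend $f$ to a connected neighborhood $W$ of a line $\ell\ni y$ by Lemma \ref{l.along}. We show that $f$ is algebraic by the counting argument of Poincar\'e and Siegel. Let $L=\sO(1)\otimes f^*L_X$ with $L_X$ very ample, and let $d=\deg L|_\ell$.

Let $s\ne0$ be a section of $L^k$ on $W$, and let $\ell'$ be a line near $\ell$. If $s$ vanishes to order exactly $j$ along $\ell'$, it induces a nonzero section of $\Sym^jN_{\ell'}^\vee\otimes L^k$. This bundle is a sum of line bundles of degree at most $kd$. Hence
$$\ord_{y_1}s\le j+kd\le\ord_{y_2}s+kd\quad\mbox{for all }y_1,y_2\in\ell'.$$
Choose vector fields near $y$ whose integral curves are lines near $\ell$, and which span $D$ in case (a) and $TS$ in case (b). They are bracket generating. So for some $b$, the points joined to $y$ by chains of $b$ such lines contain an open set. It follows that $\ord_ys\le bkd$, and $h^0(W,L^k)=O(k^{\dim S})$.

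Let $\Gamma\subset\overline S\times X$ be the Zariski closure of the graph of $f$. It is irreducible, and its Hilbert function is bounded by $h^0(W,L^k)$. So $\dim\Gamma=\dim S$. The variety $S$ is simply connected, and each of its divisors meets the general line; in case (b) this is Proposition \ref{p.XLambda} (1). The lines near $\ell$ lift to $\Gamma$. By Lemma \ref{l.monodromy}, the projection $\Gamma\to \overline S$ is birational, so $f$ is rational.

The conditions in Setup \ref{setupf} now hold near a general point $y\in S$. Applying Lemma \ref{l.along} to each line through $y$ completes the proof.
\end{proof}

\section{Quotients of adjoint varieties by one-parameter subgroups}\label{s.quotient}

\begin{notation}\label{n.h}
Let $\mathbf B\subset G$ be the Borel subgroup of the positive roots. For a nonzero dominant $h$ with integer values on the roots, let $\lambda:\C^\times\to G$ be the corresponding cocharacter. Let $Y^{\ge0}$ (resp.\ $Y^{\le0}$) be the intersection of $Y$ with the sum of the eigenspaces of $h$ with nonnegative (resp.\ nonpositive) eigenvalues. Recall that $\Pic Y=\Z$ and $TY/D=\sO(1)$. The orbit $\mathbf B\cdot[e_{-\theta}]$ is open, and
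\begin{equation}\label{e.Loc}
[e_{-\alpha}]\in\Loc([e_{-\theta}])\subset\BP(\fs_{-2}\oplus\fs_{-1}).
\end{equation}
For a line $\ell$, we have $TY|_\ell=\sO(2)\oplus\sO(1)^m\oplus\sO^{m+2}$, and the positive part lies in $D$.
\end{notation}

\begin{lemma}\label{l.zero}
If a line $\ell$ meets $Y_\xi$, then $\xi$ has a nonzero component in $\sO^{m+2}$. In particular, $\xi$ has no zero on $\ell$.
\end{lemma}

\begin{proof}
Otherwise $\xi|_\ell$ would lie in the positive part, hence in $D$.
\end{proof}

\begin{lemma}\label{l.fixed}
Let $g\ne1$ be an element of the maximal torus of $G$. Its fixed locus $Y^g$ meets $\Loc(y)$ for general $y$ if and only if all long roots are trivial on $g$.
\end{lemma}

\begin{proof}
Suppose that the lines meeting a component $E$ of $Y^g$ cover $Y$. Since $\dim Y=2m+3$ and $\dim\Loc(y)=m+1$, we have $\dim E\ge m+2$. So $E$ is not tangent to $D$. Hence $g$ acts trivially on $\sO(1)|_E$, that is, $E\subset\BP\fs^g$. The tangent spaces of $E$ are spanned by the reductive algebra $\fs^g$, so $E$ is a closed orbit of the corresponding group. It is therefore the adjoint variety of a simple ideal of $\fs^g$. The complementary ideal vanishes on $E$, so it is zero by Lemma \ref{l.zero}.

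Thus $\fs^g$ is a proper simple subalgebra of maximal rank. By the list of Borel and de Siebenthal, $(\fs,\fs^g)$ is one of
\begin{gather*}
(B_k,D_k),\quad (G_2,A_2),\quad (F_4,B_4),\quad (F_4,D_4),\\
(E_7,A_7),\quad (E_8,A_8),\quad (E_8,D_8).
\end{gather*}
In the last three cases $\dim E=13,15,25$, while $m+2=17,29,29$. In the first four cases, $\fs^g$ contains all long root spaces.

Conversely, suppose that all long roots are trivial on $g$. Write $V=V_{\rm long}\oplus V_{\rm short}$ according to root length. The two summands are $\sigma$-orthogonal. The set $Z\cap\BP V_{\rm short}$ has no torus fixed point, so it is empty. Hence $\wZ\to V/V_{\rm short}$ is finite, and $\wT_z\cap V_{\rm short}=0$ for general $z$. Taking orthogonal complements gives $\wT_z+V_{\rm long}=V$.

At $p=[e_{-\theta}]$ we have $T_pY=V\oplus\fs_2$ and $T_pY^g\supset V_{\rm long}\oplus\fs_2$. Let $\ell$ be the line through $p$ in the direction $z$. The sections of $N_\ell$ whose value at $p$ comes from $T_pY^g$ include all those vanishing at $p$, and they surject onto $H^0(N_\ell/N_\ell^+)$. So they generate $N_\ell$ away from $p$. Hence the lines meeting $Y^g$ cover $Y$.
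\end{proof}

The limit argument for nilpotent elements below is related to the description of separating varieties of additive group actions in \cite{DuK}.

\begin{proposition}\label{p.necessary}
In Setup \ref{setupf} (a), the element $\xi$ is admissible.
\end{proposition}

\begin{proof}
Let $Y^f\subset Y$ be the open set where the rational map $f$ is a smooth morphism. The fibers of $f|_{Y^f}$ are curves. By Theorem \ref{t.extension}, $Y^f$ contains $\Loc(y)$ for general $y$.

\medskip
{\em Step 1: the group $H=\exp(\C\xi)$ is algebraic.} The map $f$ is invariant under the Zariski closure of $H$. So any element of the Lie algebra of this closure is, as a vector field, of the form $g\xi$ for a rational function $g$. Both $\xi$ and $g\xi$ preserve $D$, hence $dg$ vanishes on $D$ and $g$ is constant. Thus $H$ is a one-dimensional algebraic group.

After conjugation, there is a dominant $h$ such that either $\xi$ lies in an $\fsl_2$-triple $(\xi,h,\xi^-)$, or $\lambda:\C^\times\to H$ is an isomorphism.

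\medskip
{\em Step 2: $\alpha(h)>0$.} Suppose that $\alpha(h)=0$. Then $[e_\alpha]$ and $[e_{-\alpha}]$ lie in the same component $E$ of the fixed locus of $\lambda$, and $E$ is stable under the connected centralizer of $\lambda$. Let $E^+$ (resp.\ $E^-$) be the set of points $y$ such that $\lambda(s)y$ has a limit in $E$ as $s\to0$ (resp.\ $s\to\infty$). By \cite{BB}, these are bundles over $E$ whose fibers $E^\pm_p$ are affine spaces, and $\dim E_p^+$ is the codimension of $E^-$.

The closure of $E^-$ lies in $Y^{\le0}$, so it misses the line joining $[e_\theta]$ and $[e_{\theta-\alpha}]$. As $\Pic Y=\Z$, it has codimension at least 2. Thus $\dim E_p^+\ge2$. By (\ref{e.Loc}), we have $b[e_{-\alpha}]\in E^+\cap Y^f$ for general $b\in\mathbf B$. The opposite Borel subgroup shows likewise that $E^-$ meets $Y^f$.

For any $y^\pm\in E_p^\pm$, there are points $y_s$ such that
\begin{equation}\label{e.limit}
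y_s\to y^+\quad\mbox{and}\quad\lambda(s)y_s\to y^-\quad\mbox{as }s\to0.
\end{equation}
Indeed, after moving $y^\pm$ along their orbits, we can write $y^+=(p,v_+,0)$ and $y^-=(p,0,v_-)$ in coordinates linearizing $\lambda$ near $p$. Then take $y_s=(p,v_+,\lambda(s)^{-1}v_-)$.

Suppose that $H=\lambda(\C^\times)$. Then (\ref{e.limit}) gives $f(y^+)=f(y^-)$ whenever both points lie in $Y^f$. So for general $p$, the map $f$ is constant on the nonempty set $E_p^+\cap Y^f$. This contradicts $\dim E^+_p\ge2$.

Suppose that $\xi$ is nilpotent. Let $n=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in the group $\SL_2$ of the triple. Since $-h$ is conjugate to $h$, the longest Weyl element $w_0$ sends $h$ to $-h$. So $n$ differs from a representative of $w_0$ by an element of the centralizer of $\lambda$. As $w_0\alpha=-\alpha$, we get $nE=E$ and $nE^-=E^+$. The matrix identity
$$\exp(s^{-1}\xi)\exp(-s\xi^-)=\exp(s\xi^-)\,n\,\lambda(s)$$
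shows that $\exp(-s\xi^-)y_s$ and $\exp(s\xi^-)n\lambda(s)y_s$ lie in the same $H$-orbit. By (\ref{e.limit}), $f(y^+)=f(ny^-)$ whenever both points lie in $Y^f$. For general $p$ this gives the same contradiction.

\medskip
{\em Step 3: the condition on long roots.} Let $H=\lambda(\C^\times)$, and suppose that $g\in H$ fixes a point of $\Loc(y)$ for a general $y$. By Lemma \ref{l.zero}, $\xi$ spans $\Ker df$ at this point. The differential of $g$ fixes $\xi$ and is the identity modulo $\Ker df$. Since $g$ is semisimple, $g=1$. By Lemma \ref{l.fixed}, no $s\ne1$ satisfies $s^{\beta(h)}=1$ for all long roots $\beta$. This is condition (S).
\end{proof}

In the converse, we form quotients by the additive group through $\SL_2$, as in \cite{DoK}.

\begin{proposition}\label{p.sufficient}
Let $\xi$ be admissible and $H=\exp(\C\xi)$. There is an $H$-stable Zariski open set $Y^*\subset Y$, containing $\Loc(y)$ for general $y$, which is a principal $H$-bundle $q:Y^*\to X^*$ over a smooth quasi-projective variety. On any smooth projective compactification $X$ of $X^*$, the images of general lines belong to a family of minimal rational curves with VMRT structure $\sC^\xi$.
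\end{proposition}

\begin{proof}
Since $\alpha(h)>0$, the $\mathbf B$-stable set $Y^{\ge0}$ misses $\Loc([e_{-\theta}])$ by (\ref{e.Loc}). So it misses $\Loc(y)$ for general $y$. The same holds for $Y^{\le0}$.

In case (S), the complement of $Y^{\ge0}\cup Y^{\le0}$ is the stable locus of $H=\lambda(\C^\times)$. Let $Y^*$ be the set of stable points with trivial stabilizer. Only finitely many sets occur as $Y^g$ with $1\ne g\in H$, and by Lemma \ref{l.fixed} they all miss the general $\Loc(y)$. Geometric invariant theory gives $q$.

In case (N), put $Y^*=Y\setminus Y^{\ge0}$. Let $\SL_2$ act on $\BP(\C^2\oplus\C)\times Y$ with the linearization $\sO(k,1)$, where $k>\theta(h)$. Let $v\in\C^2$ be a nonzero vector fixed by $H$. We claim that $([v:1],y)$ is stable for $y\in Y^*$. By the Hilbert--Mumford criterion, we must check that its lowest weight is negative for each conjugate $\lambda'$ of $\lambda$. If $v$ is the positive eigenvector of $\lambda'$, then $\lambda'$ is $H$-conjugate to $\lambda$, and the lowest weight is that of $y$, which is negative. Otherwise it is at most $\theta(h)-k$. So the open set $\SL_2\times_HY^*$ consists of stable points. Their stabilizers are finite and unipotent, hence trivial. Its quotient by $\SL_2$ is the required $X^*$.

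Let $\ell\subset Y^*$ be a line meeting $Y_\xi$. By Lemma \ref{l.zero},
$$q^*TX|_\ell=TY|_\ell/\sO\xi=\sO(2)\oplus\sO(1)^m\oplus\sO^{m+1}.$$
The map $q|_\ell$ is an immersion of $\BP^1$, hence birational onto its image. These curves form an irreducible family, so they lie in one component $\sK$ of the space of rational curves, with $\dim\sU=3m+2$.

Let $\sU'\subset\sU$ be the constructible set of pointed curves obtained in this way. The fibers of $q$ are $H$-orbits. So for general $x=q(y)$, the set $\sU'\cap\mu^{-1}(x)$ is the image of $Z_y$. It is projective of dimension $m$, because $dq$ is injective on $D_y$. Hence $\sU'$ is dense in $\sU$, and therefore in the general fiber of $\mu$. It follows that $\mu^{-1}(x)$ is exactly the image of $Z_y$. Thus $\sK$ is a family of minimal rational curves with VMRT $dq(Z_y)$ at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Propositions \ref{p.connection} and \ref{p.torsionfree} and Theorem \ref{t.B3} give a map $f$ as in Setup \ref{setupf}. By Theorem \ref{t.extension}, the same model is valid at all general points of $X$. In case (a), $\xi$ is admissible by Proposition \ref{p.necessary}. This proves (1). Propositions \ref{p.sufficient} and \ref{p.XLambda} (2) give (2). Theorem \ref{t.CS} and Propositions \ref{p.equiv} and \ref{p.XLambda} (4) give (3).
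\end{proof}

\begin{proof}[Proof of Corollary \ref{c.main}]
The first assertion follows from Theorem \ref{t.main} and the results of \cite{MS} and \cite{Mk} recalled in Section \ref{s.I}. For the second, let $\xi=h$ take positive integer values on the simple roots, with $\alpha(h)=1$. These elements are admissible and give infinitely many inequivalent structures. The stabilizer of $\C\xi$ in $\Aut(\fs)$ has dimension equal to the rank of $\fs$, which is less than $\dim Y$. By Proposition \ref{p.equiv}, $\sC^\xi$ is not locally homogeneous.
\end{proof}

\section{Manifolds of Picard number 1}\label{s.Picard}

Assume in Setup \ref{setup} that $X$ has Picard number 1. Then $X$ is Fano and simply connected. Let $f$ be as in Theorem \ref{t.extension}.

\begin{lemma}\label{l.birational}
In case (b) of Setup \ref{setupf}, we have $\Lambda=\C^3$ and $X\cong X_\Lambda$. In case (a), $\xi$ is nilpotent and $\C[\wY]^H$ is the section ring of an ample line bundle on $X$.
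\end{lemma}

\begin{proof}
In case (b), let $X'\subset S$ be the open set where $f$ is a smooth morphism. In case (a), put $Y'=Y^*\cap Y^f$ and $X'=q(Y')$. Then $f$ induces an \'etale morphism $X'\to X$, to which an open set of members of $\sK$ lifts. By Lemma \ref{l.monodromy} it is birational, hence an open immersion. The complements of $X'$ in $X$, of $X'$ in $X_\Lambda$ and of $Y'$ in $Y$ each miss a complete curve. So they have codimension at least 2.

In case (b), $X$ and $X_\Lambda$ thus have the same anticanonical ring and are isomorphic. Proposition \ref{p.XLambda} (1) gives $\Lambda=\C^3$.

In case (a), $\Pic X=\Pic X'$ is the group of $H$-linearized line bundles on $Y'$. It is the sum of $\Z\,\sO(1)$ and the character group of $H$. Hence $H$ is the additive group. The generator corresponding to $\sO(1)$ has section ring $\C[\wY]^H$. It is ample, because the Killing form paired with $\xi$ is a nonzero section.
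\end{proof}

\begin{lemma}\label{l.G2}
In case (a), $\fs$ is of type $G_2$ and $[\xi]\in Y$.
\end{lemma}

\begin{proof}
We have $\C[\wY]^H=\C[\C^2\times\wY]^{\SL_2}$. Let $\pi:\C^2\times\wY\to\widehat X$ be the affine quotient by $\SL_2$. By Lemma \ref{l.birational}, $\widehat X$ is smooth away from its vertex $\pi(0,0)$.

The $\mathbf B$-orbits of codimension at most 2 in $Y$ are those of $[e_\delta]$, where $\delta$ is $-\theta$, $\alpha-\theta$, or $s_\beta(\alpha-\theta)$ for a simple root $\beta\neq\alpha$. All these roots have a negative coefficient of $\alpha$, so $\delta(h)<0$. Hence $Y^{\ge0}$ has codimension at least 3. The non-stable locus of $\wY$ is $\SL_2\cdot\wY^{\ge0}$, which is therefore a proper subset. It follows that $\Sigma=\pi(0\times\wY)$ has codimension 2 in $\widehat X$.

We claim that $\beta(h)\ne0$ for every long root $\beta$. Let $0\ne v\in\C^2$ be fixed by $H$. For $y\notin\wY^{\ge0}$ the point $(v,y)$ is stable. So the inverse image of $\Sigma$ under $y\mapsto\pi(v,y)$ lies in $\wY^{\ge0}$. Suppose that $\beta(h)=0$. Then $\pi(v,e_\beta)=\pi(0,e_\beta)\in\Sigma$. This is not the vertex, since a vector of weight zero has a closed orbit. As $\widehat X$ is smooth there, the inverse image of $\Sigma$ has codimension at most 2 at $e_\beta$. This contradiction proves the claim.

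Next, no stable $y\in\wY$ is fixed by $-1\in\SL_2$. Otherwise, by Luna's slice theorem, $\widehat X$ would be near $\pi(0,y)$ the quotient of a representation containing $\C^2$ by a nontrivial finite subgroup of $\SL_2$. Such a group contains no reflections, so the quotient would be singular.

Let $\fs^{\rm ev}$ be the fixed subalgebra of $-1$, that is, the sum of the even eigenspaces of $h$. Let $\fs'$ be a simple ideal of $\fs^{\rm ev}$ containing a long root space of $\fs$, and let $O\subset\wY$ be its minimal nilpotent orbit. No point of $O$ is stable, so $O=\SL_2\cdot(O\cap\wY^{\ge0})$. By the claim, $Y$ misses the zero eigenspace of $h$. So $O\cap\wY^{\ge0}$ lies in the sum of the positive root spaces of $\fs'$, and has dimension at most $\frac12\dim O$ (\cite{CG}, Theorem 3.3.7). It is also stable under a Borel subgroup of $\SL_2$. Thus $\dim O\le\frac12\dim O+1$, which means $\fs'\cong\fsl_2$. In particular, $\fs^{\rm ev}\ne\fs$.

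If $\fs=\fso_k$, the claim implies that the nonzero eigenvalues of $h$ on $\C^k$ are simple. Jordan blocks of even size occur in pairs, so $\xi$ has none. Then $\fs^{\rm ev}=\fs$, a contradiction. In types $F_4,E_6,E_7,E_8$, the semisimple part of the fixed algebra of an inner involution has type
$$C_3A_1,\ B_4;\qquad A_5A_1,\ D_5;\qquad A_7,\ D_6A_1,\ E_6;\qquad D_8,\ E_7A_1$$
respectively. Each has a simple ideal of rank greater than 1 containing a long root space. So $\fs$ is of type $G_2$. There, the only weighted Dynkin diagram with an odd label and with $\alpha(h)>0$ is that of the minimal orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.Picard}]
By the two lemmata, there are at most two such manifolds up to isomorphism. One is $X_{\C^3}$. The other is ${\rm Proj}\,\C[\wY]^H$ for a long root subgroup $H$ of $G_2$.

A general pencil of skew forms on $\C^6$ splits into three blocks of size 2, so the general codimension 2 section of $\Gr(2,6)$ is $X_{\C^3}$. It has the required properties by Proposition \ref{p.XLambda}. The general codimension 2 section of $\Gr(2,5)$ has Picard number 1. Its VMRT at a general point is a smooth curve section of $\BP^1\times\BP^2\subset\BP^5$, that is, a twisted cubic. It is therefore the other manifold.
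\end{proof}

\end{document}
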